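\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\dd{{\mathrm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the expander estimate for cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"udern and Rydin Myerson showed that adding the cubes to a set of exponential density $\delta$ raises the exponential density to at least $\min(1,\frac13+\frac56\delta)$. We give a much shorter proof. It uses only textbook bounds for exponential sums, and needs neither Poisson summation nor oscillatory integrals.
\end{abstract}

\keywords{Sumsets, exponential density, cubes, exponential sums}
\subjclass[2020]{11B13, 11L07, 11P55}

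\maketitle

\section{Introduction}

Let $\mathscr A$ be an infinite set of natural numbers, and let $A_N$ count its elements up to $N$. The exponential density of $\mathscr A$ is
$$ \delta=\limsup_{N\to\infty}\frac{\log A_N}{\log N}. $$
We ask for a lower bound, in terms of $\delta$ alone, for the exponential density $\delta_3$ of the sumset
$$ \mathscr B=\{x^3+a:\ x\in\NN,\ a\in\mathscr A\}. $$
The conjectured answer is $\delta_3=\min(1,\delta+\frac13)$, and the divisor bound proves this for $\delta\le\frac13$. For $\frac13\le\delta<1$, Davenport \cite{D} obtained $\delta_3\ge\frac13\big(1+\frac{4\delta}{1+\delta}\big)$ in 1942. His bound stood until Br\"udern and Rydin Myerson \cite[Theorem 1.1]{BM} found the following result, which is stronger when $\delta>\frac35$.

\begin{thm}\label{main}
If $\delta\le\frac45$, then $\delta_3\ge\frac13+\frac56\delta$. For $\delta\ge\frac45$ one has $\delta_3=1$.
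\end{thm}

Our purpose is to give a short proof of this theorem. Write
$$ \Delta(x,h)=(x+h)^3-x^3=3hx^2+3h^2x+h^3, $$
and for an integer $m\ge0$ define
$$ G_m(\alpha;X,Y)=\sum_{1\le h\le Y}\ \sum_{\substack{X<x\le 2X\\ (x,h,m)=1}} e(\alpha\Delta(x,h)). $$
Thus $m=1$ imposes no restriction, while $m=0$ imposes $(x,h)=1$. Throughout, $P\ge2$, $H=\sqrt P$ and $F_m(\alpha)=G_m(\alpha;P,H)$.

The sum $F_1$ comes from Vaughan's work \cite{V85} on three cubes. To deal with an arbitrary set $\mathscr A$, one wants to save a factor of about $q$ near a fraction $a/q$ with small denominator, but $F_1$ saves only $q^{2/3}$ when $q$ is the cube of a prime. Br\"udern and Rydin Myerson saw that a coprimality condition removes this defect, and that the condition comes for free if one adds only cubes of primes. We keep this idea, as well as their deduction of Theorem \ref{main} from a pointwise bound. The bound that we use is a variant of \cite[Theorem 1.3]{BM}.

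\begin{thm}\label{point}
Let $\alpha\in\RR$. If there are coprime $a\in\ZZ$ and $q\in\NN$ with
\begin{equation}\label{arc}
q\le P,\qquad |q\alpha-a|\le(30HP)^{-1},
\end{equation}
then
$$ F_0(\alpha)\ll P^{1+\eps}+\frac{HP^{1+\eps}}{q+HP^2|q\alpha-a|}. $$
If there is no such pair, then $F_0(\alpha)\ll P^{1+\eps}$.
\end{thm}

Almost all the work in \cite{BM}, namely Sections 2 to 7, goes into the pointwise bound. There the coprimality condition is removed at the outset by M\"obius inversion, which leads to the sums $G_1(\alpha d^3;P/d,H/d)$. On the major arcs these must be evaluated asymptotically, by two Poisson summations, so that their peaks can cancel. On the minor arcs one must control the $d$ for which $\alpha d^3$ is well approximable. This takes a further Poisson summation and a delicate count of fractions.

Two observations make these steps unnecessary. First, for fixed $h$ the indicator function of $(x,h,m)=1$ is a combination of linear phases in $x$, with coefficients of total size at most $\tau(h)$. Weyl differencing does not see linear phases, so Vaughan's minor arc argument applies to every $G_m$ directly. Second, near $a/q$ we use M\"obius inversion only for the primes that do not divide $q$. The rest of the condition has period $q$ and stays inside a complete sum, which then has square-root cancellation at every frequency. No cancellation between different $d$ is required. Upper bounds therefore suffice, and the Kusmin--Landau inequality provides them.

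The devices used below are individually familiar, and several occur in \cite{BM}. Among these are the comparison of approximations to $\alpha$ and $\alpha d^3$, and the case $b=0$ of Lemma \ref{local}. That paper credits Zhao with noticing that the squared modulus of a cubic Gauss sum governs $F_1$ on the major arcs. Related differenced sums appear in the recent preprints \cite[\S9.4]{Da} and \cite[\S4]{DLLSZ}, but we know of no proof of Theorem \ref{main} other than that in \cite{BM}.

Theorem \ref{point} is proved in Sections 2 to 5, and Theorem \ref{main} in Section 6. We quote four classical estimates, stated as Lemma \ref{KL}, \eqref{weil}, \eqref{hua} and \eqref{recip}, and assume no result of \cite{BM}. Section 7, which is not needed for Theorem \ref{main}, shows that our lemmas also give the general bound for $F_w$ in \cite[Theorem 1.2]{BM}.

As usual, $e(\alpha)=\exp(2\pi\mathrm i\alpha)$, the distance from $\alpha$ to $\ZZ$ is $\|\alpha\|$, and $\tau$ is the divisor function. The letter $p$ denotes a prime. Estimates containing $\eps$ hold for each $\eps>0$, and implied constants depend on $\eps$ at most.

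\section{The sifted quadratic Weyl sum}

The standard bounds for quadratic sums survive a coprimality condition, at the cost of a divisor function.

\begin{lemma}\label{quad}
Let $g\in\NN$. For $X\ge1$ and real $\theta_1,\theta_2$ one has
\begin{equation}\label{weyl}
\Big|\sum_{\substack{X<x\le2X\\ (x,g)=1}}e(\theta_2x^2+\theta_1x)\Big|^2
\ll\tau(g)^2\Big(X+\sum_{1\le k\le X}\min(X,\|2k\theta_2\|^{-1})\Big).
\end{equation}
If $q\in\NN$ is a multiple of $g$ and $A,B\in\ZZ$, then
\begin{equation}\label{gauss}
\Big|\sum_{\substack{1\le x\le q\\ (x,g)=1}}e\Big(\frac{Ax^2+Bx}{q}\Big)\Big|^2\le\tau(g)^2\,q\,(q,2A).
\end{equation}
\end{lemma}

\begin{proof}
The indicator function of $(x,g)=1$ is
$$ \sum_{d\mid g}\frac{\mu(d)}{d}\sum_{j=1}^d e(jx/d), $$
and the absolute values of its coefficients add up to at most $\tau(g)$. The factor $e(jx/d)$ shifts $\theta_1$ by $j/d$, or $B$ by the integer $jq/d$. The right hand sides do not involve $\theta_1$ or $B$, so it suffices to treat $g=1$.

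In that case, expand the square and fix the difference $k$ of the two variables. In \eqref{weyl} we have $|k|\le X$, and what remains is a geometric progression with $O(X)$ terms and ratio $e(2k\theta_2)$. In \eqref{gauss} the remaining sum has modulus $q$ for the $(q,2A)$ residues $k$ with $q\mid 2Ak$, and vanishes for the others.
\end{proof}

\section{Major arcs: reduction to complete sums}

From here on $X$ and $Y$ are real numbers with $1\le Y\le\sqrt X$. Let $\mathfrak M(X,Y)$ be the set of real $\alpha$ for which there are coprime $a\in\ZZ$ and $q\in\NN$ with
\begin{equation}\label{maj}
q\le Y^2,\qquad |q\alpha-a|\le\frac{Y}{30X^2}.
\end{equation}
For $X=P$ and $Y=H$ this is \eqref{arc}. When $m\mid q$, put
$$ T_m(q,a,b)=\sum_{\substack{1\le x,y\le q\\ (x,y,m)=1}}e\Big(\frac{a(y^3-x^3)+b(y-x)}{q}\Big). $$
We bound $G_m$ in terms of these sums by means of the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}.

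\begin{lemma}\label{KL}
Let $f$ be a real function with a continuous monotonic derivative on a bounded interval $I$. If $\|f'\|\ge\lambda>0$ on $I$, then $\sum_{n\in I}e(f(n))\ll\lambda^{-1}$.
\end{lemma}

\begin{lemma}\label{major}
Let $\alpha=a/q+\beta$ satisfy \eqref{maj} with $(a,q)=1$, and let $m\mid q$. Then
$$ G_m(\alpha;X,Y)\ll\frac{|T_m(q,a,0)|}{q^2}\cdot\frac{XY\log 2X}{1+X^2Y|\beta|}
+X^{1+\eps}\Big(1+\sum_{0<|b|\le q/2}\frac{|T_m(q,a,b)|}{q|b|}\Big). $$
\end{lemma}

\begin{proof}
For real $x\in[X,2X]$ and $t\in[1,Y]$, the derivative $\partial_x\Delta(x,t)=6xt+3t^2$ increases with $x$, and \eqref{maj} gives
\begin{equation}\label{slope}
6Xt|\beta|\le|\beta\,\partial_x\Delta(x,t)|\le15XY|\beta|\le\frac1{2q}.
\end{equation}
Both $e(a\Delta(x,h)/q)$ and the condition $(x,h,m)=1$ have period $q$ in $x$. Hence, by finite Fourier expansion,
\begin{equation}\label{expand}
G_m(\alpha;X,Y)=\sum_{1\le h\le Y}\ \sum_{-q/2<c\le q/2}\sigma(h,c)\sum_{X<x\le2X}e\Big(\beta\Delta(x,h)+\frac{cx}q\Big),
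\end{equation}
where
$$ \sigma(h,c)=\frac1q\sum_{\substack{1\le x\le q\\ (x,h,m)=1}}e\Big(\frac{a\Delta(x,h)-cx}{q}\Big). $$

By \eqref{gauss} with $g=(h,m)$ and $A=3ah$, we have $\sigma(h,c)\ll\tau(q)q^{-1/2}(q,h)^{1/2}$. For $c\ne0$, \eqref{slope} allows us to apply Lemma \ref{KL} to the innermost sum in \eqref{expand} with $\lambda=|c|/(2q)$. Since $\sum_{h\le Y}(q,h)\le Y\tau(q)$ and $q\le Y^2\le X$, the terms with $c\ne0$ contribute
$$ \ll\tau(q)q^{1/2}(\log2q)\sum_{1\le h\le Y}(q,h)^{1/2}\ll Yq^{1/2+\eps}\ll X^{1+\eps}. $$

By orthogonality, $\sigma(h,0)=q^{-2}\sum_{b\bmod q}T_m(q,a,b)e(-bh/q)$. The terms with $c=0$ therefore sum to
\begin{equation}\label{zero}
\frac1{q^2}\sum_{-q/2<b\le q/2}T_m(q,a,b)\sum_{1\le h\le Y}J(h)e(-bh/q),
\qquad J(t)=\sum_{X<x\le2X}e(\beta\Delta(x,t)).
\end{equation}
We claim that for real $t\in[1,Y]$,
\begin{equation}\label{J}
J(t)\ll\frac{XY}{t(1+X^2Y|\beta|)},\qquad J'(t)\ll\frac Xt.
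\end{equation}
This is clear if $\beta=0$. Otherwise, \eqref{slope} and Lemma \ref{KL} show that $J(t)$ and all its partial sums are $O((Xt|\beta|)^{-1})$. Together with $J(t)\ll X\le XY/t$, this gives the first bound. The second follows by partial summation from
$$ J'(t)=6\pi\mathrm i\beta\sum_{X<x\le2X}(x+t)^2e(\beta\Delta(x,t)). $$

For $b=0$, the first bound in \eqref{J} shows that the sum over $h$ in \eqref{zero} is $\ll XY(1+X^2Y|\beta|)^{-1}\log2X$. For $b\ne0$, the partial sums of $e(-bh/q)$ are $O(q/|b|)$, so the sum over $h$ is
$$ \ll\frac q{|b|}\Big(|J(Y)|+\int_1^Y|J'(t)|\,\dd t\Big)\ll\frac{qX\log2X}{|b|}. $$
Inserting these two bounds in \eqref{zero} proves the lemma.
\end{proof}

\section{Major arcs: the local estimate}

For $(a,q)=1$ and $b\in\ZZ$, let $S(q,a,b)=\sum_{x=1}^qe((ax^3+bx)/q)$. We use Weil's bound \cite{W} for prime moduli, which is trivial for $p\le3$, and Hua's bound \cite[Lemma 4.1]{hlm} for general moduli:
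\begin{align}
|S(p,a,b)|&\le2p^{1/2},\label{weil}\\
S(q,a,b)&\ll q^{1/2+\eps}(q,b).\label{hua}
\end{align}
The sum $T_1(q,a,b)=|S(q,a,b)|^2$ can be much larger than $q$ when $(q,b)$ is large. The condition $(x,y,q)=1$ prevents this.

\begin{lemma}\label{local}
If $(a,q)=1$, then $T_q(q,a,b)\ll q^{1+\eps}$ for all $b\in\ZZ$.
\end{lemma}

\begin{proof}
For any $m\mid q$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
T_m(q,a,b)=\prod_{p^l\parallel q}T_{(m,p^l)}\big(p^l,a(q/p^l)^2,b\big).
\end{equation}
A constant factor for each prime dividing $q$ costs only $O(q^\eps)$, so we may suppose that $q=p^l$ with $l\ge1$. Write $S=S(q,a,b)$, and let $S_0$ be the part of this sum with $p\mid x$. Then
$$ T_q(q,a,b)=|S|^2-|S_0|^2. $$
If $q=p$, then $S_0=1$ and \eqref{weil} suffices. The case $q=9$ is trivial.

Put $p^*=p$ for $p\ne3$ and $3^*=9$. In the remaining cases $q>p^*$, and the number $k=q/p^*$ satisfies $p\mid k$, $q\mid3k^2$ and $q\mid k^3$. The substitution $x\mapsto x+uk$ thus preserves the range of summation modulo $q$ in both $S$ and $S_0$, and multiplies the summand by $e(u(3ax^2+b)/p^*)$. Averaging over $u$ modulo $p^*$, we may restrict both sums to the $x$ with
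$$ 3ax^2+b\equiv0\pmod{p^*}. $$
Now $p^*\mid3ax^2$ if and only if $p\mid x$. If $p^*\mid b$, all these $x$ are therefore divisible by $p$, so that $S=S_0$ and $T_q(q,a,b)=0$. If $p^*\nmid b$, none of them is, so that $S_0=0$. In this last case $(q,b)\le3$, and \eqref{hua} completes the proof.
\end{proof}

Lemmas \ref{major} and \ref{local} show that whenever \eqref{maj} holds with $(a,q)=1$, one has
\begin{equation}\label{Gq}
G_q(\alpha;X,Y)\ll X^{1+\eps}+\frac{YX^{1+\eps}}{q+X^2Y|q\alpha-a|}.
\end{equation}

\section{Minor arcs and rescaling}

With Lemma \ref{quad} available, Vaughan's treatment \cite{V85} of the case $m=1$ works for all $m$. It rests on the following consequence of \cite[Lemma 2.2]{hlm}: if $U,V\ge1$, $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\begin{equation}\label{recip}
\sum_{1\le n\le U}\min(V,\|\alpha n\|^{-1})\ll\Big(\frac{UV}q+U+q\Big)\log(2Uq).
\end{equation}

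\begin{lemma}\label{minor}
If $\alpha\notin\mathfrak M(X,Y)$, then $G_m(\alpha;X,Y)\ll X^{1+\eps}$, uniformly for $m\ge0$.
\end{lemma}

\begin{proof}
Dirichlet's theorem provides coprime $a,q$ with $1\le q\le30X^2/Y$ and $|q\alpha-a|\le Y/(30X^2)$. The hypothesis forces $q>Y^2$. Apply Cauchy's inequality to the sum over $h$, and then \eqref{weyl} with $g=(h,m)\le Y$ and $\theta_2=3\alpha h$. On collecting terms according to $n=6hk$, the divisor bound and \eqref{recip} give
$$ |G_m(\alpha;X,Y)|^2\ll X^\eps Y\Big(XY+\sum_{1\le n\le6XY}\min(X,\|\alpha n\|^{-1})\Big)
\ll X^{2\eps}\Big(XY^2+\frac{X^2Y^2}q+qY\Big). $$
Each term in the last bracket is $O(X^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
The second assertion is a case of Lemma \ref{minor}, so suppose that \eqref{arc} holds. Use M\"obius inversion to exclude those common prime factors of $x$ and $h$ that do not divide $q$. Since $\Delta$ is a cubic form, and $(dx,dh,q)=(x,h,q)$ when $(d,q)=1$, this yields
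\begin{equation}\label{mob}
F_0(\alpha)=\sum_{\substack{1\le d\le H\\ (d,q)=1}}\mu(d)\,G_q(\alpha d^3;P/d,H/d).
\end{equation}
Here $1\le H/d\le\sqrt{P/d}$, so our lemmas apply to each term.

If $\alpha d^3\notin\mathfrak M(P/d,H/d)$, the term is $O(P^{1+\eps}/d)$ by Lemma \ref{minor}. Otherwise there are coprime $a',q'$ with $1\le q'\le P/d^2$ and $|q'\alpha d^3-a'|\le d/(30HP)$. Then
$$ |ad^3q'-a'q|\le q|q'\alpha d^3-a'|+q'd^3|q\alpha-a|\le\frac{d}{30H}+\frac d{30H}<1. $$
The reduced fractions $a'/q'$ and $ad^3/q$ are therefore equal, so $q'=q$ and $a'=ad^3$. Hence \eqref{Gq} is applicable. In both cases,
$$ G_q(\alpha d^3;P/d,H/d)\ll\frac{P^{1+\eps}}d+\frac{HP^{1+\eps}}{d^2(q+HP^2|q\alpha-a|)}, $$
and it remains to sum over $d\le H$.
\end{proof}

\section{D\'enouement}

We now follow \cite[Section 8]{BM} and derive Theorem \ref{main} from its finite form.

\begin{thm}\label{finite}
Let $N$ be large, let $P=N^{2/5}$, and let $\mathscr Z$ be a set of $Z\ge1$ integers in $[1,N]$. The number $\Theta$ of distinct sums $p^3+z$ with $P<p\le2P$ and $z\in\mathscr Z$ satisfies
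$$ \Theta\gg P^{-\eps}\min(PZ,P^3). $$
\end{thm}

\begin{proof}
Let $M$ be the number of solutions of $p_1^3+z_1=p_2^3+z_2$ with the variables in these ranges. By Chebyshev's estimate and Cauchy's inequality, $(PZ/\log P)^2\ll\Theta M$. It is therefore enough to show that
\begin{equation}\label{M}
M\ll P^{1+\eps}Z+P^{\eps-1}Z^2.
\end{equation}

There are $O(PZ)$ solutions with $p_1=p_2$. If $p_1<p_2$, put $x=p_1$ and $h=p_2-p_1$. Then $(x,h)=1$ and $3hP^2<\Delta(x,h)=z_1-z_2<N=HP^2$, so that $h\le H$. With $E(\alpha)=\sum_{z\in\mathscr Z}e(\alpha z)$, symmetry and orthogonality now give
$$ M\ll PZ+\int_0^1|F_0(\alpha)|\,|E(\alpha)|^2\,\dd\alpha. $$
By Theorem \ref{point}, for every real $\alpha$,
$$ F_0(\alpha)\ll P^{1+\eps}+HP^{1+\eps}\sum_{q\le P}\frac1q\sum_{a=1}^q\frac1{1+N\|\alpha-a/q\|}. $$
The first term contributes $O(P^{1+\eps}Z)$ to the integral, by Parseval's identity. For the second we use the argument behind Br\"udern's pruning lemma \cite[Lemma 2]{B}. Substitute $\alpha=a/q+\beta$ in each summand. Uniformly in $\beta$, the divisor bound gives
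$$ \sum_{q\le P}\frac1q\sum_{a=1}^q\Big|E\Big(\frac aq+\beta\Big)\Big|^2
=\sum_{q\le P}\ \sum_{\substack{z_1,z_2\in\mathscr Z\\ q\mid z_1-z_2}}e(\beta(z_1-z_2))\ll PZ+P^\eps Z^2. $$
Moreover $\int_0^1(1+N\|\beta\|)^{-1}\,\dd\beta\ll N^{-1}\log N$. Since $HP/N=1/P$, the second term contributes $O(P^{3\eps-1}(PZ+Z^2))$. This proves \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a real number $\delta'<\delta$. There are arbitrarily large $N$ with $A_N\ge N^{\delta'}$. For these, apply Theorem \ref{finite} to $\mathscr Z=\mathscr A\cap[1,N]$. It shows that $\mathscr B$ has
$$ \gg P^{-\eps}\min(P^{1+5\delta'/2},P^3) $$
elements not exceeding $8P^3+N\le9P^3$. Hence $\delta_3\ge\min(\frac13+\frac56\delta',1)$. Let $\delta'$ tend to $\delta$, and note that $\delta_3\le1$.
\end{proof}

\section{Postscript: other sieving moduli}

For $w\in\NN$, let $\kappa_w$ be the multiplicative function of \cite{BM}. It is defined by $\kappa_w(p)=2p^{-1/2}$ and, for $l\ge0$,
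$$ \kappa_w(p^2)=p^{-1},\quad \kappa_w(p^{l+3})=p^{-1}\kappa_w(p^l)\quad(p\nmid w),\qquad \kappa_w(p^{l+2})=0\quad(p\mid w), $$
except that $\kappa_w(3)=2$ and $\kappa_w(9)=1$ when $3\mid w$. The arcs \eqref{arc} lie inside the major arcs of \cite{BM}, so the next result contains \cite[Theorem 1.2]{BM}.

\begin{thm}
If \eqref{arc} holds with $(a,q)=1$, then uniformly in $w\in\NN$,
$$ F_w(\alpha)\ll\frac{\kappa_w(q)^2HP\log P}{1+HP^2|\alpha-a/q|}+P^{1+\eps}. $$
For all other $\alpha$ one has $F_w(\alpha)\ll P^{1+\eps}$.
\end{thm}

\begin{proof}
Lemma \ref{minor} gives the second assertion. For the first, put $m=(w,q)$. In place of \eqref{mob} we have
$$ F_w(\alpha)=\sum_{\substack{d\mid w,\ d\le H\\ (d,q)=1}}\mu(d)\,G_m(\alpha d^3;P/d,H/d). $$
As shown in Section 5, each term is covered either by Lemma \ref{minor}, or by Lemma \ref{major} with the fraction $ad^3/q$. Since $\sum_{1\le b\le q}(q,b)/b\ll q^\eps$, it suffices to prove that for all $a$ coprime to $q$,
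$$ T_m(q,a,b)\ll q^{1+\eps}(q,b),\qquad T_m(q,a,0)\ll q^2\kappa_w(q)^2. $$
By \eqref{crt} we may take $q=p^l$, provided that we obtain the second bound with constant $1$ for $p\ne3$.

If $p\mid w$, both bounds follow from the proof of Lemma \ref{local}, which gives $|T_p(p,a,0)|\le4p$, and $T_q(q,a,0)=0$ for $q>p^*$. If $p\nmid w$, then $T_m(q,a,b)=|S|^2$. The same proof shows that $S=S_0$ when $q>p^*$ and $p^*\mid b$, and that $S\ll q^{1/2+\eps}$ otherwise. For $l\le2$ one has $|S_0|\le q^{1/2}$ trivially. For $l\ge3$, writing $x=p(y+p^{l-3}v)$ and summing over $v$ modulo $p^2$ gives
$$ S_0=p^2S(p^{l-3},a,b/p^2)\quad(p^2\mid b),\qquad S_0=0\quad(p^2\nmid b). $$
Both bounds now follow by induction from $l-3$ to $l$, using \eqref{weil} when $l=1$. The inductive step does not increase the constants.
\end{proof}

\end{document}
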